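\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\ud}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Best uniform approximation of $x^\alpha$ by algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the continuous functions $g$ on $[0,1]$ that satisfy a non-trivial equation $P(x,g(x))=0$, where $P(x,w)$ is a real polynomial of degree at most $n$ in $x$ and at most $m$ in $w$. For $m=1$ these are the rational functions. By work of Ganelius, Vyacheslavov and Stahl, they approximate $x^\alpha$ with a best error of order $\exp(-2\pi\sqrt{\alpha n})$. We find the exact order for every $m$. Unless $\alpha$ is a fraction with denominator at most $m$, it is
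\[
\exp\Big(-2\pi\sqrt{\lfloor (m+1)^2/4\rfloor\,\alpha n}\Big).
\]
We also let both degrees grow. Under a weak Diophantine condition on $\alpha$, the logarithm of the best error for curves of total degree $d$ is asymptotic to $-\pi\sqrt{\min(\alpha,1)/3}\;d^{3/2}$, and a similar formula holds for other Newton polygons. The proofs compare the values of $P$ on consecutive branches of $x^\alpha$, and the approximants are obtained by summing over these branches.\smallskip

\textbf{2020 AMS classification:} Primary 41A25; Secondary 41A20, 41A21, 41A30.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Algebraic approximants}

Let $\alpha>0$ and let $S$ be a finite subset of $\Z_{\ge0}^2$. We denote by $\mathcal A(S)$ the set of continuous functions $g:[0,1]\to\R$ such that $P(x,g(x))\equiv0$ for some non-zero real polynomial
\[
P(x,w)=\sum_{(\nu,j)\in S}c_{\nu j}\,x^\nu w^j,
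\]
and we put
\[
E(S):=\inf_{g\in\mathcal A(S)}\ \max_{0\le x\le1}|x^\alpha-g(x)|.
\]
For the rectangle $S=\{0,\dots,n\}\times\{0,\dots,m\}$ we write $E_{m,n}$. Thus $m$ bounds the degree of the algebraic equation and $n$ bounds the degree of its coefficients.

The number $E_{1,n}$ is the error of best rational approximation of type $(n,n)$. Its root-exponential decay was discovered by Newman \cite{New} for $\alpha=1/2$, and was studied further by Gonchar \cite{Gon}, Bulanov \cite{Bul} and many others. Ganelius \cite{Gan} and Vyacheslavov \cite{Vya} found the correct exponent, and Stahl \cite{Sta} proved that
\begin{equation}\label{stahl}
\lim_{n\to\infty}e^{2\pi\sqrt{\alpha n}}E_{1,n}=4^{1+\alpha}|\sin\pi\alpha|.
\end{equation}
See \cite{HHT,XYW} for explicit approximants based on quadrature, and \cite{GN} for composite rational approximants.

Approximants with $m\ge2$ go back to Hermite and Pad\'e. They are used in computations because they can reproduce branch points, see e.g.\ \cite{Sha,FHSW,HCCHW}. Their theory is concerned mostly with interpolation at a regular point, see e.g.\ \cite{Bor,Nut}. For $m\ge 2$ we know of no sharp estimate of the best error on an interval containing a branch point, even for the model function $x^\alpha$. The classical results give an upper bound. Indeed, if $r$ is rational of type $(n,n)$, then $r(x^{1/m})$ satisfies an equation of degree $m$ with coefficients of degree at most $n$. So \eqref{stahl} implies
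\begin{equation}\label{subst}
E_{m,n}=O\big(e^{-2\pi\sqrt{m\alpha n}}\big).
\end{equation}

\subsection{Equations of fixed degree}

If $\alpha=p/k$ with $k\le m$, then $E_{m,n}=0$ for $n\ge p$. Our first theorem covers all the remaining cases.

\begin{theorem}\label{thm:fixed}
Let $m\ge1$, and assume that
\begin{equation}\label{nonres}
k\alpha\notin\Z,\qquad k=1,\dots,m.
\end{equation}
Put $\kappa:=\lfloor (m+1)^2/4\rfloor$. There is a constant $C=C(m,\alpha)$ such that
\begin{equation}\label{main1}
C^{-1}e^{-2\pi\sqrt{\kappa\alpha n}}\le E_{m,n}\le C\,e^{-2\pi\sqrt{\kappa\alpha n}},\qquad n\ge0.
\end{equation}
\end{theorem}

The two inequalities are proved in Sections~\ref{sec:low1} and~\ref{sec:up1}. For $m=1,2,3,4,5$ we have $\kappa=1,2,4,6,9$. Hence \eqref{subst} is sharp for quadratic approximants, and it is not sharp for any $m\ge3$. In Section~\ref{sec:other} we extend \eqref{main1} to functions $f_0(x)+x^\alpha f_1(x)$ with analytic $f_0,f_1$.

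\subsection{Curves of growing degree}

Let $\Delta$ be a convex polygon with non-empty interior and with vertices in $\Z_{\ge0}^2$. We assume that $(0,y)\in\Delta$ whenever $(y',y)\in\Delta$. Let $D(t)$ be the length of the interval
\begin{equation}\label{slice}
I(t):=\{y\in\R:\ (t-\alpha y,\,y)\in\Delta\}.
\end{equation}
We abbreviate $E(d\Delta\cap\Z^2)$ to $E(d\Delta)$, and we write $\|t\|$ for the distance from $t$ to $\Z$.

\begin{theorem}\label{thm:growing}
Assume that $\alpha$ is irrational and that
\begin{equation}\label{dioph}
\log\|q\alpha\|=o(q^{3/2}),\qquad q\to\infty.
\end{equation}
Then
\begin{equation}\label{main2}
\lim_{d\to\infty}\frac{\log E(d\Delta)}{d^{3/2}}=-\pi\Big(\alpha\int_\R D(t)^2\ud t\Big)^{1/2}.
\end{equation}
\end{theorem}

The proof occupies Sections~\ref{sec:low2} and~\ref{sec:up2}. For the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$, the graph of $D$ is a tent of area $1/2$ over $[0,\max(\alpha,1)]$. This gives the following case.

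\begin{corollary}\label{cor:total}
Under the assumptions of Theorem~\ref{thm:growing}, the error $E_d$ of best approximation of $x^\alpha$ by branches of real algebraic curves of total degree at most $d$ satisfies
\[
\lim_{d\to\infty}d^{-3/2}\log E_d=-\pi\sqrt{\min(\alpha,1)/3}.
\]
\end{corollary}

In terms of the number $N$ of coefficients, this error behaves like $\exp(-cN^{3/4})$, against $\exp(-cN^{1/2})$ in \eqref{stahl}.

\begin{remark}
Condition \eqref{dioph} holds for every irrational number that is not a Liouville number. The exponent $3/2$ in it cannot be increased. Indeed, the curve $w^q=x^p$ gives $E_d=O(|\alpha-p/q|)$ for $d=\max(p,q)$. Coman and Poletsky \cite{CP} found a related dependence on the arithmetic of $\alpha$ for the size of polynomials that are bounded on the curve $(e^z,e^{\alpha z})$, $|z|\le1$.
\end{remark}

\begin{remark}
In both theorems the upper bound is attained by functions that are real analytic on $[0,1]$. The lower bounds remain valid when $P$ has complex coefficients and $g(x)$ is an arbitrary, possibly discontinuous, choice of a root of $P(x,\cdot)$.
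\end{remark}

\subsection{About the proofs}

Throughout the paper we put
\[
\omega:=e^{2\pi i\alpha},\qquad R(z):=P(e^z,e^{\alpha z}).
\]
A good approximant forces $R$ to be much smaller on the real axis than its individual terms. The numbers $R(z+2\pi ik)$ are the values of $P(x,\cdot)$ at the branches $\omega^kx^\alpha$, and a polynomial of degree $m$ cannot be small at $m+1$ of these. So $R$ recovers its full size within a strip of half-width about $(m+1)\pi$. We turn this into a lower bound by comparing $\log|R|$ with a logarithmic potential, as is customary for $m=1$ \cite{Sta}. Our potential lives on the genus zero surface of $x^{1/(m+1)}$ and increases from each sheet to the next. Orderings of this kind were introduced into Hermite--Pad\'e approximation by Nuttall \cite{Nut}.

For the upper bounds we take a polynomial in $w$ that vanishes on the first few branches, multiply it by a weight that decays in the imaginary direction, and sum over all branches. For $m=1$ this is related to the quadrature constructions in \cite{HHT,XYW}. For even $m$ a second real branch of the curve keeps running into the first one, and a fixed point argument is needed to make the two cross.

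\subsection{Outline of the paper}

Section~\ref{sec:aux} contains three lemmas. Theorem~\ref{thm:fixed} is proved in Sections~\ref{sec:low1} and~\ref{sec:up1}, and Theorem~\ref{thm:growing} in Sections~\ref{sec:low2} and~\ref{sec:up2}. Section~\ref{sec:other} treats more general singular functions and lists two questions that we do not answer.

\section{Auxiliary results}\label{sec:aux}

For $P(x,w)=\sum_{j=0}^mp_j(x)w^j$ we set
\[
N(z):=\sum_{j=0}^m|p_j(e^z)e^{\alpha jz}|.
\]
This function has period $2\pi i$, and $|R|\le N$.

\begin{lemma}\label{lem:lin}
Let $L>0$ and $E(S)<e^{-\alpha L}$, and assume that $j\le m$ for all $(\nu,j)\in S$. Then there is a polynomial $P\ne0$ with exponents in $S$ such that
\begin{equation}\label{dip}
|R(s)|\le2^me^{-\alpha s}N(s),\qquad 0\le s\le L.
\end{equation}
\end{lemma}

\begin{proof}
Take $g\in\mathcal A(S)$ with error less than $e^{-\alpha L}$, and replace it by $e^{\alpha L}g(e^{-L}x)$. The new function satisfies an equation $P=0$ with exponents in $S$, and $|g(x)-x^\alpha|\le1$ on $[0,e^L]$. So $g(e^s)=(1+\eta)e^{\alpha s}$ with $|\eta|\le e^{-\alpha s}\le1$. Now
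\[
R(s)=\sum_jp_j(e^s)e^{\alpha js}\big(1-(1+\eta)^j\big),
\]
and $|(1+\eta)^j-1|\le2^j|\eta|$.
\end{proof}

\begin{lemma}\label{lem:root}
Let $G$ be holomorphic in $|\eta|<r$, bounded there by $M$, and real for real $\eta$. Assume that $|G'(0)|\ge c>0$ and $|G(0)|\le c\varrho/2$, where $\varrho:=cr^2/(8M)$. Then $G$ has exactly one zero in $|\eta|\le\varrho$. This zero is real and simple, and its modulus is at most $4|G(0)|/(3c)$.
\end{lemma}

\begin{proof}
Cauchy's estimates give $\varrho\le r/8$ and
\[
|G(\eta)-G(0)-G'(0)\eta|\le2M|\eta|^2/r^2\le c|\eta|/4,\qquad|\eta|\le\varrho.
\]
By Rouch\'e's theorem there is exactly one zero, counted with multiplicity. It is real by symmetry, and its bound follows from the same inequality.
\end{proof}

If $G$ depends analytically on a real parameter, and the assumptions hold with fixed $r,M,c$, then the zero is analytic in the parameter by the implicit function theorem.

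\begin{lemma}\label{lem:dioph}
Assume \eqref{dioph} and fix $A>0$. Let $k_1,\dots,k_r$ be non-zero integers in $[-Ad,Ad]$, none of which occurs more than twice. Then the moduli of the coefficients of
\[
\prod_{l=1}^r\frac{\xi-\omega^{k_l}}{1-\omega^{k_l}}
\]
have sum at most $e^{o(d^{3/2})}$ as $d\to\infty$, uniformly in the choice of the $k_l$.
\end{lemma}

\begin{proof}
Since $|1-\omega^k|\ge4\|k\alpha\|$, the sum is at most $\prod_l\|k_l\alpha\|^{-1}$. So it suffices to show that $\Sigma_Q:=\sum_{k=1}^Q\log(1/\|k\alpha\|)=o(Q^{3/2})$.

Suppose that $1\le k,k'\le Q$ and that $|k\alpha-p|$ and $|k'\alpha-p'|$ are both less than $1/(2Q)$. Then $|pk'-p'k|<1$, so $p/k=p'/k'$. Hence all such $k$ are multiples of the reduced denominator $q$ of this fraction, and they satisfy $\|k\alpha\|\ge\|q\alpha\|$. Therefore
\[
\Sigma_Q\le Q\log(2Q)+Q\max_{q\le Q}\frac1q\log\frac1{\|q\alpha\|}=o(Q^{3/2}).\qedhere
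\]
\end{proof}

\section{Proof of Theorem~\ref{thm:fixed}: the lower bound}\label{sec:low1}

In this section and the next, constants depend only on $m$ and $\alpha$. We put
\begin{equation}\label{heights}
H:=(m+1)\pi,\qquad H_*:=2\pi\Big\lfloor\frac{m+1}2\Big\rfloor,\qquad\text{so that}\quad H_*(2H-H_*)=4\pi^2\kappa.
\end{equation}
Assume that $E_{m,n}<e^{-\alpha L}$. We have to show that $L\le2\pi\sqrt{\kappa n/\alpha}+C$, and we may suppose that $L$ exceeds any given constant. Let $P$ be as in Lemma~\ref{lem:lin}.

We have $R(z+2\pi ik)=\sum_jp_j(e^z)e^{\alpha jz}\omega^{jk}$. The Vandermonde matrix $(\omega^{jk})_{j,k=0}^m$ is invertible by \eqref{nonres}. Hence there is a constant $V\ge 1$ such that
\begin{equation}\label{vand}
N(z)\le V\max_{k\in\mathcal K}|R(z+2\pi ik)|
\end{equation}
for every $z$ and every set $\mathcal K$ of $m+1$ consecutive integers. In particular $R\not\equiv0$.

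Next we construct the comparison function. Let $\Gamma(z):=\log|1-e^{z/(m+1)}|$. For real $u\ne0$ and real $h$,
\[
\Gamma_h(u):=\Gamma(u+ih)-\Gamma(u)=\frac12\log\Bigg(1+\frac{\sin^2\frac{h}{2(m+1)}}{\sinh^2\frac{u}{2(m+1)}}\Bigg)\ge0.
\]
This is even in $h$ and in $u$, it increases with $h$ on $[0,H]$, and $\Gamma_{2H-h}=\Gamma_h$. Expanding the logarithm for $u<0$, we get
\[
\int_\R\Gamma_h(u)\ud u=2(m+1)\sum_{l\ge1}\frac{1-\cos\frac{lh}{m+1}}{l^2}=\frac{h(2H-h)}{2(m+1)},\qquad0\le h\le2H.
\]
For $h=H_*$ this integral equals $J:=2\pi^2\kappa/(m+1)$.

Fix $K>0$ with $4\pi HK>\log V$, and let $a>0$ be a constant to be chosen below. For $z=s+ih$ define
\[
v(z):=\frac\alpha J\int_a^L\Gamma(z-t)\,(t-a)\ud t+K(h^2-s^2)-3KLs.
\]
The function $v$ is continuous on the rectangle
\[
\mathcal Q:=\{-L\le s\le2L,\ |h|\le H+\pi\}
\]
and harmonic off the segment $[a,L]$. Let $\Phi$ be the maximum of $\phi:=\log|R|-v$ over $\mathcal Q$. It is finite, and by the maximum principle it is attained on $\partial\mathcal Q\cup[a,L]$. We go through the parts of this set.

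\emph{The horizontal sides.} Let $z=s\pm i(H+\pi)$. There are $m+1$ consecutive points $z'=z+2\pi ik$ with $|\Im z'|\le H-\pi$. The properties of $\Gamma_h$ give $v(z')\le v(z)-4\pi HK$ for each of them. By \eqref{vand},
\[
\phi(z)\le\Phi+\log V-4\pi HK<\Phi.
\]

\emph{The segment.} Let $a\le s\le L$. There are $m+1$ consecutive integers $k$ with $|2\pi k|\le H_*$. So \eqref{dip} and \eqref{vand} yield
\[
\phi(s)\le\Phi+\log(2^mV)-\alpha s+v(s+iH_*)-v(s).
\]
Since $t-a\le(s-a)+|s-t|$,
\[
v(s+iH_*)-v(s)\le KH_*^2+\alpha(s-a)+\frac\alpha J\int_\R|u|\,\Gamma_{H_*}(u)\ud u.
\]
Thus $\phi(s)\le\Phi-\alpha a+C$, with $C$ independent of $a$. We fix $a$ so large that $\phi<\Phi$ on $[a,L]$.

\emph{The vertical sides.} Put $N^*(s):=\max_hN(s+ih)$. By \eqref{vand},
\[
\log N^*(s)\le\log V+\Phi+\max_{|h|\le H}v(s+ih),\qquad -L\le s\le 2L.
\]
The maximum principle for polynomials of degree at most $n$ gives
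\[
N^*(-L)\le(m+1)N^*(-L+1),\qquad N^*(2L)\le(m+1)e^{n+\alpha m}N^*(2L-1).
\]
In $\mathcal Q$, the integral term of $v$ is $O(1)$ for $s\le-L+1$. For $s\ge2L-1$ it equals $n_*s+\mathrm{const}+O(1)$, where the constant does not depend on $z$ and
\[
n_*:=\frac{\alpha}{J(m+1)}\int_a^L(t-a)\ud t=\frac{\alpha(L-a)^2}{4\pi^2\kappa}.
\]
Combining these facts, we find that
\[
\phi(-L+ih)\le\Phi-KL+O(1),\qquad\phi(2L+ih)\le\Phi+n-n_*+7KL+O(1).
\]

For large $L$ the maximum can therefore be attained only on the right side. It follows that $n_*\le n+7KL+O(1)$, which implies $L\le2\pi\sqrt{\kappa n/\alpha}+C$. \qed

\section{Proof of Theorem~\ref{thm:fixed}: the upper bound}\label{sec:up1}

We first approximate on an interval that stays away from the origin.

\begin{proposition}\label{prop:long}
There are constants $s_0$ and $C$ with the following property. For every $L>s_0$ there are a real polynomial $P\ne0$ with
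\[
\deg_wP\le m,\qquad\deg_xP\le\frac{\alpha L^2}{4\pi^2\kappa}+CL,
\]
and a real analytic function $g$ on $[e^{s_0},e^L]$, such that $P(x,g(x))=0$ and $|g(x)-x^\alpha|\le C$.
\end{proposition}

The proposition implies the upper bound, as follows. Let $r:=\lceil\alpha\rceil$, and let $\Pi$ be the Taylor polynomial of degree $r-1$ of $(1-u)^\alpha$. Then $|(1-u)^\alpha-\Pi(u)|\le Cu^r$ on $[0,1]$. With $X_0:=e^{s_0}$ we get
\[
|g(X)\,\Pi(X_0/X)-(X-X_0)^\alpha|\le C,\qquad X_0\le X\le e^L.
\]
The function $g(X)\Pi(X_0/X)$ satisfies an equation of degree at most $m$ whose coefficients have degree at most $\deg_xP+m(r-1)$. Substitute $X=X_0+Yx$ with $Y:=e^L-X_0$, and divide by $Y^\alpha$. This shows that $E_{m,n}\le Ce^{-\alpha L}$ whenever $L\ge s_0+1$ and $n\ge\alpha L^2/(4\pi^2\kappa)+CL$. For large $n$ we can take $L=2\pi\sqrt{\kappa n/\alpha}-C'$.

We now prove Proposition~\ref{prop:long}. The constants in the $O$-terms do not depend on $L$ or on $s_0$, and $s_0$ is taken as large as needed.

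\subsection{Summation over the branches}

Recall \eqref{heights}, and put
\[
h_0:=H-H_*,\qquad\mathcal H:=h_0+2\pi\Z,\qquad\gamma:=\frac{\alpha}{12\pi^2\kappa},\qquad c:=\min\Big(1,\frac\alpha\kappa\Big).
\]
Thus $h_0=0$ for odd $m$ and $h_0=\pi$ for even $m$. Moreover $\pm H\in\mathcal H$ and
\begin{equation}\label{balance}
3\gamma(H^2-h_0^2)=\alpha.
\end{equation}
For $\beta\in\R$ define
\[
F_\beta(z):=\sum_{h\in\mathcal H}\exp\big(\gamma(z+ih)^3-\beta(z+ih)\big),\qquad\Re z>0.
\]
The series converges because $\Re(t+iy)^3=t^3-3ty^2$. Its sum has period $2\pi i$ and is real on the real axis. Hence $F_\beta(z)=\sum_{\nu\in\Z}c_\nu e^{\nu z}$ with real $c_\nu$, and by Cauchy's estimate
\begin{equation}\label{cauchy}
|c_\nu|\le C\exp\big(\gamma t^3-(\nu+\beta)t\big),\qquad t\ge1.
\end{equation}
Only finitely many values of $\beta$ will be used. Let
\[
n:=\big\lceil3\gamma(L+2)^2+(\alpha+1+3\gamma\pi^2)(L+1)\big\rceil,\qquad f_\beta(x):=\sum_{\nu=0}^nc_\nu x^\nu.
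\]
Since $3\gamma=\alpha/(4\pi^2\kappa)$, this degree is admissible.

We allow $s$ to be complex, and write
\[
\sigma:=\Re s,\qquad\theta:=3\pi\gamma s^2,\qquad\mathcal N(s):=\exp(\gamma s^3-3\gamma h_0^2s).
\]
All estimates below hold in the region
\[
\Omega:=\{s:\ s_0-1\le\sigma\le L+1,\ |\Im\theta|\le5\}.
\]
There $\Im s=O(1/\sigma)$, so $|\mathcal N(s)|$ is comparable to $\mathcal N(\sigma)$. Apply \eqref{cauchy} with $t=1$ for $\nu<0$, and with $t=\sigma+1$ for $\nu>n$. This gives
\[
|F_\beta(s)-f_\beta(e^s)|\le C+C\exp\big(\gamma(\sigma+1)^3-\beta\sigma-n\big)\le C\mathcal N(\sigma)e^{-(\beta+\alpha+1)\sigma}.
\]
Consequently
\begin{equation}\label{expansion}
\frac{e^{\beta s}f_\beta(e^s)}{\mathcal N(s)}=\sum_{h\in\mathcal H}a_h(s)e^{-i\beta h}+O(e^{-(\alpha+1)\sigma}),
\end{equation}
where
\[
a_h(s):=\exp\big(-3\gamma(h^2-h_0^2)s+ih\theta/\pi-i\gamma h^3\big).
\]

Exactly $m$ elements of $\mathcal H$ satisfy $|h|<H$. The polynomial
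\[
b(\xi)=\sum_{j=0}^mb_j\xi^j:=\prod_{h\in\mathcal H,\ |h|<H}(\xi-e^{-i\alpha h})
\]
is real, and its zeros are simple by \eqref{nonres}. We define
\[
P(x,w):=\sum_{j=0}^mb_jf_{\alpha j}(x)w^j,\qquad G(s,\eta):=\frac{P(e^s,(1+\eta)e^{\alpha s})}{\mathcal N(s)}.
\]
By \eqref{expansion}, for $|\eta|\le1$,
\begin{equation}\label{Gsum}
G(s,\eta)=\sum_{h\in\mathcal H}a_h(s)\,b\big((1+\eta)e^{-i\alpha h}\big)+O(e^{-(\alpha+1)\sigma}).
\end{equation}
Let $G_0$ be the part of this sum with $|h|=h_0$. At $\eta=0$ all terms with $|h|<H$ vanish. In view of \eqref{balance},
\begin{equation}\label{Gest}
G(s,\eta)=G_0+O(e^{-c\sigma}),\qquad G(s,0)=O(e^{-\alpha\sigma}).
\end{equation}
It remains to find a real analytic solution $\eta(s)=O(e^{-\alpha s})$ of $G=0$ on $[s_0,L]$. Then $g(e^s):=(1+\eta(s))e^{\alpha s}$ has the required properties.

For odd $m$ we have $G_0=b(1+\eta)$ and $b'(1)\ne0$. So \eqref{Gest} and Lemma~\ref{lem:root} provide the solution, and the proof is complete in this case.

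\subsection{Even $m$}

Now $\partial_\eta G_0$ oscillates along $\eta=0$, and Lemma~\ref{lem:root} does not apply near its zeros. We shall change the coefficient of $w^0$ in $P$ so that the curve acquires a node at each of these places.

\emph{Step 1: the crossings.} We have
\[
b(\xi e^{-i\pi\alpha})=e^{-i\pi\alpha m}\prod_{k=1-m/2}^{m/2}(\xi-\omega^k).
\]
The derivative of this polynomial at $\xi=1$ is a non-zero real multiple of $e^{-i\pi(\alpha m+1)/2}$. From now on $\beta$ denotes the number in $[\alpha-1,\alpha)$ that is congruent to $(\alpha m+1)/2$ modulo $1$. If $\beta$ were equal to $\alpha-1$, then $(m-2)\alpha$ would be an odd integer, which is impossible by \eqref{nonres}. So
\[
\alpha-1<\beta<\alpha.
\]
We use $\tau:=\theta-\gamma\pi^3-\pi\beta+\pi/2$ as a coordinate in place of $s$. Then $G_0(\tau,\eta)$ is an entire function that does not depend on $L$, and
\begin{equation}\label{G0}
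G_0(\tau+\pi,\eta)=-G_0(\tau,\eta),\qquad G_0(\tau,0)=0,\qquad\partial_\eta G_0(\tau,0)=B\sin\tau,
\end{equation}
with a real constant $B\ne0$. Formulas \eqref{expansion} and \eqref{Gsum} give
\begin{align}
e^{\beta s}f_\beta(e^s)/\mathcal N(s)&=2\sin\tau+O(e^{-c\sigma}),\label{fbeta}\\
e^{\alpha s}f_\alpha(e^s)/\mathcal N(s)&=2\sin\big(\tau+\pi(\beta-\alpha)\big)+O(e^{-c\sigma}),\nonumber\\
e^{\alpha s}G(s,0)&=B_1\cos\big((m+1)\tau+B_2\big)+O(e^{-c\sigma}),\nonumber
\end{align}
with real constants $B_1,B_2$. At $\tau=\pi l$, the main terms in the last two lines are both $(-1)^l$ times a constant, because $m+1$ is odd. The constant for $f_\alpha$ is not zero. So we can subtract a constant multiple of $f_\alpha(x)$ from $P$ in such a way that
\begin{equation}\label{firstcorr}
e^{\alpha s}G(s,0)=T(\tau)+O(e^{-c\sigma}),
\end{equation}
where $T$ is a fixed trigonometric polynomial that vanishes on $\pi\Z$. This change preserves \eqref{Gest}.

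\emph{Step 2: a family of corrections.} Let $\mathcal L$ be the set of integers $l$ for which the interval $|\tau-\pi l|\le2$ meets $\tau([s_0,L])$. The disks $|\tau-\pi l|\le4$ with $l\in\mathcal L$ correspond to subsets of $\Omega$. By \eqref{fbeta}, the polynomial $f_\beta$ has a simple real zero $x_l=e^{t_l}$ with $\tau(t_l)=\pi l+O(e^{-ct_l})$. Moreover $|x_lf_\beta'(x_l)|$ is comparable to $t_l\,\mathcal N(t_l)e^{-\beta t_l}$.

Fix $\alpha'$ with $\alpha<\alpha'<\min(\alpha+c,\beta+1)$, and define
\[
q_l(x):=\frac{\mathcal N(t_l)e^{-\alpha't_l}f_\beta(x)}{(x-x_l)f_\beta'(x_l)},\qquad\varphi_l(s):=\frac{e^{\alpha's}q_l(e^s)}{\mathcal N(s)}.
\]
Then $q_l$ is a real polynomial of degree less than $n$, and $\varphi_l(t_k)=\delta_{kl}$. By \eqref{fbeta},
\[
|\varphi_l(s)|\le\frac{Ce^{(\alpha'-\beta)(\sigma-t_l)}}{t_l\,|e^{s-t_l}-1|}.
\]
If $|\tau(s)-\tau(t_l)|\ge1$, the denominator is at least a constant times $\max(1,e^{\sigma-t_l})$. Since $0<\alpha'-\beta<1$, we obtain $|\varphi_l(s)|\le Ce^{-c'|\sigma-t_l|}$ for some $c'>0$. The maximum principle extends this bound to $|\tau(s)-\tau(t_l)|\le1$. An interval $[k,k+1]$ contains $O(k)$ of the points $t_l$. Hence $\sum_l|\varphi_l(s)|=O(\sigma)$.

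For $v\in[-1,1]^{\mathcal L}$ put $P_v:=P+\sum_lv_lq_l$. The corresponding function is
\[
G_v(s,\eta)=G(s,\eta)+e^{-\alpha's}\sum_lv_l\varphi_l(s).
\]
It satisfies \eqref{Gest}, uniformly in $v$. In particular $P_v\ne0$.

\emph{Step 3: creation of the nodes.} By \eqref{G0}, the point $(\pi l,0)$ is a critical point of $G_0$ with Hessian determinant $-B^2$. By \eqref{Gest} and Cauchy's estimates, $G_v$ has a unique critical point $(\tau_l^*,\eta_l^*)$ in a fixed small neighborhood of $(\pi l,0)$. It is real, it depends continuously on $v$, and its distance to $(\pi l,0)$ is $O(e^{-ct_l})$.

In this neighborhood $\partial_\tau G_v(\tau,0)=O(e^{-\alpha t_l})$, while $\partial_\eta\partial_\tau G_v$ is close to $\pm B$. Therefore $\eta_l^*=O(e^{-\alpha t_l})$. Using $\partial_\eta G_v(\tau_l^*,\eta_l^*)=0$, then $c\le\alpha$, and finally \eqref{firstcorr}, we get
\begin{align*}
G_v(\tau_l^*,\eta_l^*)&=G_v(\tau_l^*,0)+O(e^{-2\alpha t_l})\\
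&=G_v(\tau(t_l),0)+O(e^{-(\alpha+c)t_l})=v_le^{-\alpha't_l}+O(e^{-(\alpha+c)t_l}).
\end{align*}
Since $\alpha'<\alpha+c$, for large $s_0$ the continuous map
\[
v\mapsto\big(v_l-e^{\alpha't_l}G_v(\tau_l^*,\eta_l^*)\big)_{l\in\mathcal L}
\]
sends the cube $[-1,1]^{\mathcal L}$ into itself. By Brouwer's theorem it has a fixed point $v$. For this $v$, the function $G_v$ and its gradient vanish at every point $(\tau_l^*,\eta_l^*)$.

\emph{Step 4: the branch.} Fix $l\in\mathcal L$. The function
\[
\widetilde G(\tau,\zeta):=\frac{G_v\big(\tau,\eta_l^*+\zeta(\tau-\tau_l^*)\big)}{(\tau-\tau_l^*)^2}
\]
is holomorphic for $|\tau-\pi l|\le3$ and $|\zeta|\le1/4$. Estimate it on the circle $|\tau-\pi l|=3$ and apply the maximum principle. This gives
\[
\widetilde G(\tau,\zeta)=\frac{G_0(\tau,\zeta(\tau-\pi l))}{(\tau-\pi l)^2}+O(e^{-ct_l}),\qquad\widetilde G(\tau,0)=O(e^{-\alpha t_l}).
\]
The $\zeta$-derivative of the main term at $\zeta=0$ is $B\sin\tau/(\tau-\pi l)$. It is bounded away from zero on the real interval $|\tau-\pi l|\le2$. On this interval Lemma~\ref{lem:root} yields a real analytic zero $\zeta(\tau)=O(e^{-\alpha t_l})$. Hence
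\[
\eta_l(\tau):=\eta_l^*+\zeta(\tau)(\tau-\tau_l^*)=O(e^{-\alpha t_l})
\]
solves $G_v=0$ there. Where two consecutive intervals overlap we have $|\sin\tau|\ge\sin2$. So the uniqueness statement of Lemma~\ref{lem:root}, applied to $G_v(\tau,\cdot)$, shows that $\eta_l=\eta_{l+1}$ on the overlap. The pieces therefore form one real analytic solution $\eta(s)=O(e^{-\alpha s})$ on $[s_0,L]$. Proposition~\ref{prop:long} follows, and with it Theorem~\ref{thm:fixed}. \qed

\section{Proof of Theorem~\ref{thm:growing}: the lower bound}\label{sec:low2}

In this section and the next, $c$ and $C$ denote positive constants that do not depend on $d$, and $d$ is large.

Let $[t_-,t_+]$ be the set where $I(t)$ in \eqref{slice} is non-empty, and write $I(t)=[y_-(t),y_+(t)]$. Since $\alpha$ is irrational, no edge of $\Delta$ has direction $(-\alpha,1)$. The functions $y_\pm$ are Lipschitz on $[t_-,t_+]$, and $D=y_+-y_-$ is positive on $(t_-,t_+)$. We label the monomial $x^\nu w^j$ by
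\[
\lambda:=\nu+\alpha j.
\]
Distinct monomials have distinct labels, and $(\nu,j)\in d\Delta$ if and only if $j/d\in I(\lambda/d)$. Put
\[
\Lambda:=\pi\Big(\frac1\alpha\int_{t_-}^{t_+} D(t)^2\ud t\Big)^{1/2}.
\]
The right-hand side of \eqref{main2} equals $-\alpha\Lambda$.

We need to recover a coefficient of an exponential sum from its real values. Let $\mathcal G_B$ denote the centered Gaussian probability measure of variance $B$.

\begin{lemma}\label{lem:coef}
Let $f(u)=\sum a_{\nu j}e^{(\nu+\alpha j)u}$ be a finite sum, where $\nu\in\Z$ and $j$ ranges over a set $\mathcal J\ni0$ of $M+1$ consecutive integers, with $M\le Cd$. Then for every $B>0$,
\[
|a_{00}|\le\exp\Big(\frac{\pi^2(M+1)^2}{2B}+o(d^{3/2})\Big)\int|f|\ud\mathcal G_B.
\]
\end{lemma}

\begin{proof}
The entire function
\[
f_B(z):=\frac1{\sqrt{2\pi B}}\int_\R f(u)e^{-(u-z)^2/(2B)}\ud u=\sum a_{\nu j}e^{B\lambda^2/2+\lambda z}
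\]
satisfies $|f_B(ih)|\le e^{h^2/(2B)}\int|f|\ud\mathcal G_B$ for real $h$. Define numbers $\beta_k$ by
\[
\sum_{k=0}^M\beta_k\xi^k=\prod_{j\in\mathcal J\setminus\{0\}}\frac{\xi-\omega^j}{1-\omega^j}.
\]
Then
\[
\sum_{k=0}^M\beta_kf_B(ih+2\pi ik)=\sum_\nu a_{\nu0}e^{B\nu^2/2+i\nu h}.
\]
The mean of the right-hand side over $-(M+1)\pi\le h\le-(M-1)\pi$ is $a_{00}$. For such $h$ we have $|h+2\pi k|\le(M+1)\pi$, and $\sum|\beta_k|\le e^{o(d^{3/2})}$ by Lemma~\ref{lem:dioph}.
\end{proof}

Fix $\Lambda'>\Lambda$ and put $L:=\Lambda'd^{3/2}$. We assume that $E(d\Delta)<e^{-\alpha L}$, and derive a contradiction for large $d$. Let $R(s)=\sum c_\lambda e^{\lambda s}$ be given by Lemma~\ref{lem:lin}, so that
\begin{equation}\label{dip2}
|R(s)|\le e^{Cd-\alpha s}\sum|c_\lambda|e^{\lambda s},\qquad0\le s\le L.
\end{equation}

Choose $\Psi\in C^2[t_-,t_+]$ with $\Psi'>0$ and
\[
\alpha\Psi'(t)^2=\varepsilon+\pi^2\int_{t_-}^t(D^2+\varepsilon),
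\]
where $\varepsilon>0$ is so small that $\Psi'<\Lambda'$. Then $2\alpha\Psi'\Psi''=\pi^2(D^2+\varepsilon)$. So $\Psi''>0$, and there is $\delta\in(0,1)$ such that
\begin{equation}\label{super}
\frac{\pi^2(D+\delta)^2}{2(1-\delta)\Psi''}\le\alpha\Psi'-\delta\qquad\text{on }[t_-,t_+].
\end{equation}
Let $\psi(\lambda):=d^{5/2}\Psi(\lambda/d)$. Normalize $R$ so that $\max_\lambda|c_\lambda|e^{\psi(\lambda)}=1$, and let the maximum be attained at $\lambda_0$. Put
\[
s_*:=\psi'(\lambda_0),\qquad B:=(1-\delta)\psi''(\lambda_0),\qquad B_1:=(1-\delta/2)\psi''(\lambda_0).
\]
Both $B$ and $B_1$ are comparable to $d^{1/2}$, and $cd^{3/2}\le s_*\le L-cd^{3/2}$. We can write
\[
R(s_*+u)=e^{\lambda_0(s_*+u)-\psi(\lambda_0)}\sum_\lambda a_\lambda e^{(\lambda-\lambda_0)u},
\]
where
\[
|a_{\lambda_0}|=1,\qquad|a_\lambda|\le\exp\big(-\psi(\lambda)+\psi(\lambda_0)+\psi'(\lambda_0)(\lambda-\lambda_0)\big).
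\]
The sum has $O(d^2)$ terms. Let $f(u)$ be its part with $|\lambda-\lambda_0|\le d^{3/4}$.

In this window $\psi''\ge B_1$, by the uniform continuity of $\Psi''$. Hence each term of $f$ satisfies
\[
|a_\lambda|e^{(\lambda-\lambda_0)u}\le e^{u^2/(2B_1)},\qquad u\in\R.
\]
Outside the window we use $|a_\lambda|\le\exp(-cd^{1/2}(\lambda-\lambda_0)^2)$. It shows that the remaining terms are at most $e^{-cd^2}$ for $|u|\le d^{6/5}$. For such $u$ we have $s_*+u\in[0,L]$, and \eqref{dip2} gives
\[
|f(u)|\le\exp\big(-\alpha s_*+Cd^{6/5}\big)\,e^{u^2/(2B_1)},\qquad|u|\le d^{6/5}.
\]
For $|u|>d^{6/5}$ we have $|f(u)|\le Cd^2e^{u^2/(2B_1)}$. Since $1/B-1/B_1\ge cd^{-1/2}$, this range contributes at most $\exp(-cd^{19/10})$ to $\int|f|\ud\mathcal G_B$. Altogether
\[
\int|f|\ud\mathcal G_B\le\exp\big(-\alpha s_*+Cd^{6/5}\big).
\]

The indices $j$ that occur in $f$ lie in an interval of length $dD(\lambda_0/d)+O(d^{3/4})$. After shifting the indices so that $\lambda_0$ corresponds to $(0,0)$, we can apply Lemma~\ref{lem:coef} with $M+1\le d(D(\lambda_0/d)+\delta)$. Together with \eqref{super}, this gives
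\[
0\le\frac{\pi^2(M+1)^2}{2B}-\alpha s_*+o(d^{3/2})\le(-\delta+o(1))\,d^{3/2},
\]
a contradiction. Thus $\liminf d^{-3/2}\log E(d\Delta)\ge-\alpha\Lambda$. \qed

\section{Proof of Theorem~\ref{thm:growing}: the upper bound}\label{sec:up2}

Fix $0<\Lambda'<\Lambda$ and put $L:=\Lambda'd^{3/2}$. We shall construct a real polynomial $P\ne0$ with exponents in $d\Delta$, and a real analytic function $g$, such that
\begin{equation}\label{goal}
P(X,g(X))=0,\qquad|g(X)-X^\alpha|\le1,\qquad e^{-\alpha L}\le X\le e^L.
\end{equation}
This is enough. With $X_0:=e^{-\alpha L}$ we have $|X^\alpha-(X-X_0)^\alpha|\le\max(1,\alpha)$ on the interval in \eqref{goal}. Put $Y:=e^L-X_0$. By our assumption on $\Delta$, the polynomial $P(X_0+Yx,Y^\alpha w)$ again has its exponents in $d\Delta$. So the function $Y^{-\alpha}g(X_0+Yx)$ shows that $E(d\Delta)\le Ce^{-\alpha L}$, and we can let $\Lambda'$ tend to $\Lambda$.

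\subsection{The polynomial}

Put $\Theta(t):=\pi\big(\alpha^{-1}\int_{t_-}^tD^2\big)^{1/2}$. Define $\Psi\in C^2(t_-,t_+)$, up to a constant, by
\[
\Psi':=\Theta-\varepsilon/\Theta,
\]
where $\varepsilon>0$ satisfies $\Lambda-\varepsilon/\Lambda>\Lambda'$. Then $\Psi''>0$, and
\[
2\alpha\Psi'\Psi''=2\alpha(\Theta-\varepsilon^2\Theta^{-3})\Theta'<2\alpha\Theta\Theta'=\pi^2D^2.
\]
Since $\Psi'\to-\infty$ at $t_-$, we can choose $[t_0,t_1]\subset(t_-,t_+)$ with $\Psi'(t_0)<-\alpha\Lambda'$ and $\Psi'(t_1)>\Lambda'$. Next we choose $\delta>0$ such that on $[t_0,t_1]$
\begin{equation}\label{sub}
D\ge6\delta,\qquad\frac{\pi^2(D-4\delta)^2}{2(1+\delta)\Psi''}\ge\alpha\max(\Psi',0)+\delta.
\end{equation}
As before, let $\psi(\lambda):=d^{5/2}\Psi(\lambda/d)$. Put $K:=\lfloor\delta d\rfloor$. For each integer $\mu\in[dt_0,dt_1]$ set
\begin{gather*}
s_\mu:=\psi'(\mu),\qquad B_\mu:=(1+\delta)\psi''(\mu),\\
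K_\mu:=\big\lfloor\tfrac d2\big(D(\mu/d)-4\delta\big)\big\rfloor\ge K,\qquad j_\mu:=\big\lceil d\big(y_-(\mu/d)+\delta/2\big)\big\rceil,
\end{gather*}
and
\[
b_\mu(\xi)=\sum_jb_{\mu j}\xi^j:=\xi^{j_\mu}(\xi-1)\prod_{0<|k|\le K_\mu}\frac{\xi-\omega^k}{1-\omega^k}\prod_{0<|k|\le K}\frac{\xi-\omega^k}{1-\omega^k}.
\]
This is a real polynomial, and
\begin{equation}\label{bzeros}
b_\mu(\omega^k)=0\quad(|k|\le K_\mu),\qquad b_\mu'(1)=1,\qquad b_\mu'(\omega^k)=0\quad(0<|k|\le K).
\end{equation}
Lemma~\ref{lem:dioph} gives $\sum_j|b_{\mu j}|\,2^j\le e^{o(d^{3/2})}$, uniformly in $\mu$. If $b_{\mu j}\ne0$, then $j/d$ lies in $I(\mu/d)$ at distance at least $\delta/2$ from its endpoints. Hence the polynomial
\[
P(x,w):=\sum_\mu\sum_jb_{\mu j}\sum_{\nu:\ |\lambda-\mu|\le d^{3/4}}\exp\Big(-\psi(\mu)-s_\mu(\lambda-\mu)-\frac{B_\mu}2(\lambda-\mu)^2\Big)x^\nu w^j,
\]
where $\lambda=\nu+\alpha j$, has its exponents in $d\Delta$.

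\subsection{Its real branch}

Let $-\alpha L\le s\le L$. Define $\lambda_s\in(dt_0,dt_1)$ by $\psi'(\lambda_s)=s$, and put $U:=s\lambda_s-\psi(\lambda_s)$. For all the values of $\lambda$ that occur in $P$, and for $\lambda=\mu$,
\begin{equation}\label{convex}
\lambda s-\psi(\lambda)\le U-cd^{1/2}(\lambda-\lambda_s)^2.
\end{equation}
We evaluate $P$ at $x=e^s$ and $w=\xi e^{\alpha s}$, with $|\xi|\le2$. All estimates are uniform in $s$. We say that $\mu$ is \emph{near} if $|\mu-\lambda_s|\le d^{2/3}$.

Suppose first that $\mu$ is not near. For $|\lambda-\mu|\le d^{3/4}$ we have $\psi''(\lambda)\le(1+\delta/2)\psi''(\mu)$, and so
\[
\psi(\mu)+s_\mu(\lambda-\mu)+\frac{B_\mu}2(\lambda-\mu)^2\ge\psi(\lambda)+cd^{1/2}(\lambda-\mu)^2.
\]
By \eqref{convex}, each term with this $\mu$ is at most $2^j|b_{\mu j}|\exp(U-cd^{11/6})$ in modulus.

Suppose next that $\mu$ is near. Then $u_\mu:=s-s_\mu=O(d^{7/6})$, and the sum over $\nu$ equals
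\[
\xi^je^{\mu s-\psi(\mu)}\sum_\nu\exp\Big((\lambda-\mu)u_\mu-\frac{B_\mu}2(\lambda-\mu)^2\Big).
\]
Since $d^{7/6}=o(B_\mu d^{3/4})$, extending it to all $\nu\in\Z$ changes it by at most $2^j\exp(U-cd^2)$. By Poisson's formula and the integrality of $\mu$,
\[
\sum_{\nu\in\Z}\exp\Big((\lambda-\mu)u_\mu-\frac{B_\mu}2(\lambda-\mu)^2\Big)=\sqrt{\frac{2\pi}{B_\mu}}\sum_{k\in\Z}\omega^{-jk}\exp\frac{(u_\mu+2\pi ik)^2}{2B_\mu}.
\]
Summing over $j$ and $\mu$, we arrive at
\begin{equation}\label{Pasy}
P(e^s,\xi e^{\alpha s})=\sum_{\mu\text{ near}}m_\mu\sum_{k\in\Z}e^{(2\pi iku_\mu-2\pi^2k^2)/B_\mu}\,b_\mu(\xi\omega^{-k})+O\big(e^{U-d^{7/4}}\big),
\end{equation}
where
\[
m_\mu:=\sqrt{2\pi/B_\mu}\,\exp\big(\mu s-\psi(\mu)+u_\mu^2/(2B_\mu)\big)>0.
\]
Let $\mathcal M$ be the sum of the $m_\mu$ over the near $\mu$. The integer closest to $\lambda_s$ shows that $\mathcal M\ge\exp(U-Cd^{1/2})$.

Consider $G(\eta):=P(e^s,(1+\eta)e^{\alpha s})/\mathcal M$ for $|\eta|<1$. By \eqref{Pasy} we have $|G|\le e^{o(d^{3/2})}$. By \eqref{bzeros}, only $k=0$ and $|k|>K$ contribute to $G'(0)$. Since $K^2/B_\mu\ge cd^{3/2}$, we get
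\[
G'(0)=1+o(1).
\]
In particular $P\ne0$. Likewise, only $|k|>K_\mu$ contribute to $G(0)$. By \eqref{sub},
\[
\frac{2\pi^2(K_\mu+1)^2}{B_\mu}\ge\alpha\max(s_\mu,0)+\delta d^{3/2},
\]
and $s_\mu=s+O(d^{7/6})$. Therefore
\[
|G(0)|\le\exp\big(-\alpha\max(s,0)-\tfrac\delta2d^{3/2}\big).
\]
Lemma~\ref{lem:root} now applies with $r=1$, $c=1/2$ and a bound $M=e^{o(d^{3/2})}$ that does not depend on $s$. It gives a simple real zero $\eta(s)$ with $|\eta(s)|\le e^{-\alpha s}$, which is the only zero in a disk independent of $s$. The factor $\mathcal M$ has no effect on the zeros, so $\eta(s)$ is analytic. The function $g(e^s):=(1+\eta(s))e^{\alpha s}$ satisfies \eqref{goal}, and Theorem~\ref{thm:growing} is proved. \qed

\section{Other functions with a power singularity}\label{sec:other}

Because Theorem~\ref{thm:fixed} gives the exact order, it is insensitive to a change of $O(\sqrt n)$ in the degree $n$. This lets us treat, for example, hypergeometric and Bessel functions near a regular singular point.

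\begin{corollary}
Assume \eqref{nonres}. Let $f(x)=f_0(x)+x^\alpha f_1(x)$, where $f_0,f_1$ are real analytic on $[0,1]$ and $f_1(0)\ne0$. Then \eqref{main1} holds for the error of best approximation of $f$, with $C$ depending also on $f$.
\end{corollary}

\begin{proof}
It suffices to consider large $n$. By Bernstein's theorem on polynomial approximation of analytic functions, there are real polynomials $q_0,q_1$ of degree $O(\sqrt n)$ that approximate $f_0,f_1$ on $[0,1]$ with error at most $\exp(-4\pi\sqrt{\kappa\alpha n})$. The maps $g\mapsto q_0+q_1g$ and $g\mapsto(g-q_0)/q_1$ preserve the degree $m$ of the equation, and raise the degree of its coefficients by $O(\sqrt n)$. The first map turns approximants of $x^\alpha$ into approximants of $f$. The second does the converse on an interval $[0,a]$ where $f_1$ has no zeros, and this interval can be rescaled to $[0,1]$. Since $\sqrt{n+O(\sqrt n)}=\sqrt n+O(1)$, both bounds follow from Theorem~\ref{thm:fixed}.
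\end{proof}

Our estimates leave a bounded factor undetermined in \eqref{main1}, whereas \eqref{stahl} identifies this factor for $m=1$.

\begin{question}
For $m\ge2$, does $e^{2\pi\sqrt{\kappa\alpha n}}E_{m,n}$ converge as $n\to\infty$, and if so, to what limit?
\end{question}

\begin{question}
When \eqref{dioph} fails, how does the size of $E(d\Delta)$ depend on the continued fraction of $\alpha$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bor} P.B. Borwein, Quadratic Hermite--Pad\'e approximation to the exponential function, Constr. Approx. 2 (1986), 291--302.

\bibitem{Bul} A.P. Bulanov, Asymptotics for least deviations of $|x|$ from rational functions, Mat. Sb. 76 (1968), 288--303.

\bibitem{CP} D. Coman and E.A. Poletsky, Polynomial estimates, exponential curves and Diophantine approximation, Math. Res. Lett. 17 (2010), 1125--1136.

\bibitem{FHSW} M. Fasondini, N. Hale, R. Spoerer and J.A.C. Weideman, Quadratic Pad\'e approximation: numerical aspects and applications, Comput. Res. Model. 11 (2019), 1017--1031.

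\bibitem{Gan} T. Ganelius, Rational approximation to $x^\alpha$ on $[0,1]$, Anal. Math. 5 (1979), 19--33.

\bibitem{GN} E.S. Gawlik and Y. Nakatsukasa, Approximating the $p$th root by composite rational functions, J. Approx. Theory 266 (2021), 105577.

\bibitem{Gon} A.A. Gonchar, On the rapidity of rational approximation of continuous functions with characteristic singularities, Mat. Sb. 73 (1967), 630--638.

\bibitem{HCCHW} Z. He, C. Chen, M.H. Cho, J. Huang and Y. Wu, Quadratic formula-based nonlinear approximation, arXiv:2512.06246.

\bibitem{HHT} A. Herremans, D. Huybrechs and L.N. Trefethen, Resolution of singularities by rational functions, SIAM J. Numer. Anal. 61 (2023), 2580--2600.

\bibitem{New} D.J. Newman, Rational approximation to $|x|$, Michigan Math. J. 11 (1964), 11--14.

\bibitem{Nut} J. Nuttall, Asymptotics of diagonal Hermite--Pad\'e polynomials, J. Approx. Theory 42 (1984), 299--386.

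\bibitem{Sha} R.E. Shafer, On quadratic approximation, SIAM J. Numer. Anal. 11 (1974), 447--460.

\bibitem{Sta} H. Stahl, Best uniform rational approximation of $x^\alpha$ on $[0,1]$, Acta Math. 190 (2003), 241--306.

\bibitem{Vya} N.S. Vyacheslavov, On the approximation of $x^\alpha$ by rational functions, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 92--109.

\bibitem{XYW} S. Xiang, S. Yang and Y. Wu, On the best convergence rates of lightning plus polynomial approximations, arXiv:2312.16116.

\end{thebibliography}

\end{document}
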